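\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{thm}{Theorem}

\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\vol}{\operatorname{vol}}

\title{Extremal Hilbert functions of symbolic powers}
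\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Consider the finite subsets $X$ of $\PP^N$, in characteristic zero, that lie on no hypersurface of degree $t$. We prove that, once $m$ exceeds a bound depending only on $N$ and $t$, the Hilbert function of the fat point scheme $mX$ is smallest, in all degrees simultaneously, when $X$ is a star configuration of $t+N$ hyperplanes. No other set attains the minimum. We deduce the corresponding statement for the symbolic powers of all reduced Cohen--Macaulay ideals of given height and initial degree.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A basic problem about symbolic powers is to bound their Hilbert functions in terms of data attached to the ideal itself. For points in projective space, semicontinuity shows that general points impose the most conditions. It is much less clear which points impose the fewest, once the initial degree of their ideal is fixed. In this paper we show that, for large multiplicities, these are exactly the star configurations.

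We begin with some notation. Let $R=\Bbbk[x_0,\dots,x_N]$, where $\Bbbk$ is algebraically closed of characteristic zero and $N\geq 2$. For a finite set $X\subset\PP^N$, the symbolic power $I_X^{(m)}=\bigcap_{p\in X}I_p^m$ defines the fat point scheme $mX$. Its Hilbert function is $\HF_{mX}(d)=\dim (R/I_X^{(m)})_d$. We write $\alpha(I)$ for the least degree of a nonzero form in $I$. Throughout, we fix an integer $t\geq 1$ and set
$$n=t+N,\qquad s=\binom{n}{N}=\dim R_t .$$

\begin{definition}
  A finite set $X\subset \PP^N$ is \textbf{unisolvent} if $|X|=s$ and $(I_X)_t=0$. It is a \textbf{star configuration} if it consists of the $N$-fold intersections of $n$ hyperplanes, no $N+1$ of which have a common point.
\end{definition}

Star configurations are unisolvent, and every finite set with $(I_X)_t=0$ has a unisolvent subset. If $X_*$ is a star configuration, then $I_{X_*}^{(m)}$ is obtained from the monomial ideal
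$$I_{n,N}^{(m)}=\bigcap_{1\leq i_1<\dots<i_N\leq n}(y_{i_1},\dots,y_{i_N})^m$$
by substituting the equations of the hyperplanes for the $y_i$, and the two ideals have the same graded Betti numbers; see \cite[Theorem 3.1]{GHM} and \cite[Theorem 3.6]{GHMN}. These numbers were computed by Biermann, de Alba, Galetto, Murai, Nagel, O'Keefe, R\"omer and Seceleanu \cite{BDG}, using symmetric shifted ideals, and independently by Mantero \cite{Ma}. Thus $\HF_{mX_*}$ is known explicitly and does not depend on the hyperplanes. In particular, \cite[Proposition 4.1]{BDG} gives
\begin{equation}
  \label{eq:alpha}
  \alpha(I_{X_*}^{(m)})=m+t\lceil m/N\rceil .
\end{equation}
Our main result (Theorem \ref{thm:main}) says that these ideals are extremal.

\begin{thm}
  There is an integer $m_0=m_0(N,t)$ with the following property. If $X\subset\PP^N$ is a finite set lying on no hypersurface of degree $t$ and $m\geq m_0$, then
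  $$\HF_{mX}(d)\geq \HF_{mX_*}(d)\quad\text{for all } d.$$
  Equality holds for all $d$ if and only if $X$ is a star configuration.
\end{thm}

We also obtain the following.
\begin{itemize}
\item[(1)] If $X$ is unisolvent and $m\geq m_0$, then equality in a single degree $d$ with $m+t\lceil m/N\rceil\leq d\leq (t+1)m-2$ forces $X$ to be a star configuration. In all other degrees equality always holds (Theorem \ref{thm:main}).
\item[(2)] The inequality and its equality case extend to reduced arithmetically Cohen--Macaulay subschemes of any dimension (Theorem \ref{thm:acm}).
\item[(3)] For every $m\geq1$ there is an explicit upper bound for $\dim (I_X^{(m)})_d$, which star configurations attain to leading order (Corollary \ref{cor:volume}).
\end{itemize}
The integer $m_0$ is produced by Noetherian arguments and is not explicit. We do not know whether the inequality holds for all $m\geq 1$.

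The problem goes back to Geramita, Migliore and Sabourin \cite{GMS}. They asked whether there is a least Hilbert function among the double point schemes in $\PP^2$ whose supports have a given Hilbert function. They found it when the support is unisolvent, where it is given by a star configuration. Uniqueness of the minimizer in that case is proved in \cite{CCGV}, and other generic Hilbert functions in the plane are studied in \cite{GH}. Our theorem answers the corresponding question for unisolvent supports in every dimension and for all large multiplicities.

In higher dimension, attention has centered on the first degree in which $I_X^{(m)}$ is nonzero. Chudnovsky conjectured that $\alpha(I_X^{(m)})\geq mn/N$ whenever $(I_X)_t=0$, which is sharp by \eqref{eq:alpha}. This conjecture and its refinement by Demailly were recently proved by H\`a and Sivakumar \cite{HS} using Frobenius; see \cite{PS} for positive characteristic. Dinh and H\`a \cite{DH} gave another proof, combining apolarity with a coefficientwise Frobenius bound for Hilbert functions. That method underlies our Proposition \ref{prop:frobenius}. On its own, it controls only those pairs $(d,m)$ for which $(d-m+1)/t$ is a power of a prime of good reduction for $X$. To reach all degrees, uniformly in $X$, we show that star configurations attain the Frobenius bound, that every other unisolvent set misses it near the regularity, and that this defect propagates down to the initial degree.

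The paper is arranged as follows. Section \ref{sec:volumes} collects facts on volumes and inverse systems. In Section \ref{sec:frobenius} we establish the Frobenius bound and its sharpness. In Section \ref{sec:lines} we compute $\HF_{mX}$ near the regularity by counting lines, and in Section \ref{sec:gaps} we treat the lower degrees. The main theorems are proved in Section \ref{sec:extremal}. Section \ref{sec:other} contains an application and some questions.

\section{Volumes and inverse systems}
\label{sec:volumes}

Each scheme we consider is defined over a finitely generated field, so from now on we take $\Bbbk=\CC$. For a nonempty finite set $X\subset\PP^N$, put
$$f_X(d,m)=\dim (I_X^{(m)})_d,$$
where $I_X^{(m)}=R$ for $m\leq 0$. Let $Y$ be the blow-up of $\PP^N$ along $X$, let $H$ be the pullback of a hyperplane, and let $E$ be the sum of the exceptional divisors. Then $f_X(d,m)=h^0(Y,dH-mE)$. For real $d$ and $m$ we set
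$$V_X(d,m)=\frac{1}{N!}\vol(dH-mE).$$
This function is continuous and homogeneous of degree $N$. For integers $d,m$ it is the limit of $f_X(rd,rm)/r^N$ as $r\to\infty$; see \cite[\S 2.2.C and Example 11.4.7]{La}. For a star configuration we write $f_*$ and $V_*$.

The function $f_X$ is non-decreasing in $d$ and non-increasing in $m$. Comparing with multiples of nearby rational classes, we get
\begin{equation}
  \label{eq:limit}
  \frac{f_X(d_j,m_j)}{r_j^N}\longrightarrow V_X(d,m)
  \quad\text{if } r_j\to\infty,\ \frac{(d_j,m_j)}{r_j}\to (d,m) \text{ and } m>0 .
\end{equation}
We also need a one-sided comparison that is uniform in $X$.

\begin{lemma}
  \label{lem:shift}
  For all integers $d\geq 0$ and $m\geq 1$, one has $f_X(d,m)\leq V_X(d+N,m)$.
\end{lemma}

\begin{proof}
  Choose a basis of $(I_X^{(m)})_d$ whose elements have distinct leading monomials for some monomial order. Let $r\geq 1$, and consider the forms
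  $$F^r\,x_0^{rN-a_1-\dots-a_N}x_1^{a_1}\cdots x_N^{a_N},$$
  where $F$ runs through the basis and $0\leq a_i<r$. They lie in $(I_X^{(rm)})_{r(d+N)}$. Their leading monomials are distinct, as one sees by first reducing the exponents of $x_1,\dots,x_N$ modulo $r$. Hence $r^Nf_X(d,m)\leq f_X(r(d+N),rm)$. Now let $r\to\infty$.
\end{proof}

Let $S=\CC[z_0,\dots,z_N]$ act on $R$ by $z_i=\partial/\partial x_i$. For $p=[p_0:\dots:p_N]$, put $\ell_p=\sum p_iz_i$. The next lemma is due to Emsalem and Iarrobino \cite{EI}.

\begin{lemma}
  \label{lem:apolarity}
  Let $e\geq 1$ and $J=(\ell_p^e:p\in X)$. Then $\dim (S/J)_d=f_X(d,d-e+1)$ for all $d\geq 0$.
\end{lemma}

\begin{proof}
  A form of degree $d$ is killed by $\ell_p^e$ if and only if its multiplicity at $p$ is at least $d-e+1$. This is clear when $p=[1:0:\dots:0]$, and the general case follows by a change of coordinates. Thus $(I_X^{(d-e+1)})_d$ is the orthogonal complement of $J_d$.
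\end{proof}

\section{Star configurations attain the Frobenius bound}
\label{sec:frobenius}

We order $\ZZ_{\geq0}^{N+1}$ componentwise and write $|u|=u_0+\dots+u_N$. For a subset $Q$, let $Q_d=\{u\in Q:|u|=d\}$. Given an integer $q\geq 1$, define the order ideal
$$P(q)=\Big\{u\in\ZZ_{\geq 0}^{N+1}:\sum_{i=0}^N\lfloor u_i/q\rfloor<t\Big\}.$$
It consists of the exponents of the monomials outside $(z_0^q,\dots,z_N^q)^t$. Division with remainder by $q$ gives
\begin{equation}
  \label{eq:P}
  \sum_d |P(q)_d|\,w^d=(1+w+\dots+w^{q-1})^{N+1}\sum_{j=0}^{t-1}\binom{j+N}{N}w^{qj}.
\end{equation}

The numerical inequality contained in the next statement is an instance of the Frobenius dilation of \cite{DH}. In Section \ref{sec:gaps} we will need the order ideal $Q$ itself.

\begin{proposition}
  \label{prop:frobenius}
  Suppose that $(I_X)_t=0$. For all but finitely many primes $q$, there is an order ideal $Q\subseteq P(q)$ such that
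  $$f_X(d,d-qt+1)=|Q_d|\quad\text{for all } d\geq 0.$$
\end{proposition}

\begin{proof}
  By Lemma \ref{lem:apolarity}, the forms $\ell_p^t$ span $S_t$. For $|v|=t$, write $z^v=\sum_p c_{v,p}\ell_p^t$. Let $A\subset\CC$ be the subring generated by the $c_{v,p}$ and the coefficients of the $\ell_p$. Since $A$ is a finitely generated domain of characteristic zero, only finitely many primes are units in $A$. Let $q$ be any other prime. There is a valuation ring $O$ of $\CC$ that contains $A$ and whose residue field $\mathbb F$ has characteristic $q$.

  Let $J=(\ell_p^{qt}:p\in X)\subset S$, and let $J'$ be the image of $J\cap O[z]$ in $\mathbb F[z]$. Each graded piece of $O[z]/(J\cap O[z])$ is finitely generated and torsion-free over $O$, hence free. So $J$ and $J'$ have the same Hilbert function. In $\mathbb F[z]$ we have
  $$z^{qv}=\sum_p c_{v,p}^{\,q}\,\ell_p^{qt}\in J'\qquad (|v|=t).$$
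  Let $Q$ be the set of exponents of the monomials outside an initial ideal of $J'$. It is an order ideal contained in $P(q)$, and Lemma \ref{lem:apolarity} gives the formula for $|Q_d|$.
\end{proof}

To see that the bound is attained, we use products of linear forms. The following lemma is a special case of a known basis in zonotopal algebra \cite{AP,HR}. We include the short proof.

\begin{lemma}
  \label{lem:independent}
  Let $L_1,\dots,L_h$ be linear forms in $r\geq1$ variables, any $r$ of which are linearly independent, and let $q_1,\dots,q_h$ be positive integers. Then the forms
  $$\prod_{i\in B}L_i^{a_i}\prod_{i\notin B,\ i<\max B}L_i^{q_i},$$
  indexed by the $r$-subsets $B\subseteq\{1,\dots,h\}$ and the integers $0\leq a_i<q_i$ for $i\in B$, are linearly independent.
\end{lemma}

\begin{proof}
  We use induction on $r+\sum q_i$. If $h<r$ the family is empty, and if $r=1$ its members have distinct degrees. Let $h\geq r\geq 2$. Modulo $L_1$, the members with $1\in B$ and $a_1=0$ become the family attached to $L_2,\dots,L_h$ in $r-1$ variables, and all other members vanish. Hence a linear relation can only involve the other members. After division by $L_1$, these form the family with $q_1$ replaced by $q_1-1$, or with $L_1$ deleted if $q_1=1$. That family is independent by induction.
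\end{proof}

\begin{proposition}
  \label{prop:star}
  For all large primes $q$ and all $d\geq0$, one has $f_*(d,d-qt+1)=|P(q)_d|$.
\end{proposition}

\begin{proof}
  The inequality ``$\leq$'' follows from Proposition \ref{prop:frobenius}. For the converse, apply Lemma \ref{lem:independent} to the equations $L_1,\dots,L_n$ of the hyperplanes, with $r=N+1$ and all $q_i=q$. For $0\leq j<t$, there are $\binom{j+N}{N}$ sets $B$ with $\max B=N+1+j$, and for these the second product has $j$ factors. By \eqref{eq:P}, the family has $|P(q)_d|$ members of degree $d$.

  At a point of the configuration, exactly $t$ of the $L_i$ do not vanish, and at least one of them has its index in $B$. Their exponents therefore add up to at most $qt-1$. So each member of degree $d$ has multiplicity at least $d-qt+1$ at that point.
\end{proof}

Let $\beta$ be the density of a sum of $N+1$ independent random variables, each uniform on $[0,1]$. Equivalently,
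$$\beta(x)=\lim_{q\to\infty}q^{-N}\,\#\big\{a\in\{0,\dots,q-1\}^{N+1}:|a|=\lfloor xq\rfloor\big\}.$$
The function $\beta$ is continuous and piecewise polynomial. It is positive exactly on $(0,N+1)$, and it equals $(N+1-x)^N/N!$ on $[N,N+1]$. For $\delta>t$, put $\varphi_X(\delta)=V_X(\delta,\delta-t)$. By \eqref{eq:limit}, the order ideals of Proposition \ref{prop:frobenius} satisfy
\begin{equation}
  \label{eq:phi}
  \varphi_X(\delta)=\lim_{q}q^{-N}|Q_{\lfloor\delta q\rfloor}|,
  \qquad
  \varphi_*(\delta)=\lim_{q}q^{-N}|P(q)_{\lfloor\delta q\rfloor}|
  =\sum_{j=0}^{t-1}\binom{j+N}{N}\beta(\delta-j),
\end{equation}
where $q$ runs through the primes.

\begin{corollary}
  \label{cor:volume}
  Suppose that $(I_X)_t=0$. Then $V_X(d,m)\leq V_*(d,m)$ for all real $d$ and $m>0$, and
  $$\dim (I_X^{(m)})_d\leq V_*(d+N,m)$$
  for all integers $d\geq0$ and $m\geq 1$. Here $V_*(d,m)=0$ if $d\leq m$, and otherwise
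  $$V_*(d,m)=\Big(\frac{d-m}{t}\Big)^N\ \sum_{j=0}^{t-1}\binom{j+N}{N}\,\beta\Big(\frac{td}{d-m}-j\Big).$$
\end{corollary}

\begin{proof}
  For $d\leq m$, the volume is already zero on the blow-up of one point. For $d>m$, use \eqref{eq:phi} and homogeneity. The second inequality then follows from Lemma \ref{lem:shift}.
\end{proof}

Put $\rho=\binom{n-1}{N}=\dim R_{t-1}$. For $n-1\leq\delta\leq n$, only the term $j=t-1$ contributes to $\varphi_*(\delta)$. Hence
\begin{equation}
  \label{eq:bottom}
  V_*(d,m)=\frac{\rho}{N!}\Big(\frac{Nd-nm}{t}\Big)^N\qquad\text{if } m>0 \text{ and } 0\leq Nd-nm\leq d-m .
\end{equation}

\begin{example}
  For $N=2$, formula \eqref{eq:bottom} reads $V_*(d,m)=\frac{t+1}{4t}\big(2d-(t+2)m\big)^2$. It is valid on the whole range $(t+2)/2\leq d/m\leq t+1$. For any $N$, the function $V_*$ can also be read off from the limiting shape of the generic initial ideals of $I_{X_*}^{(m)}$, which was determined in \cite{DSST}.
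\end{example}

\section{Maximal lines}
\label{sec:lines}

In this section $X$ is unisolvent. For each $p\in X$ there is a form $F_p$ of degree $t$, unique up to a scalar, that vanishes on $X\setminus\{p\}$ but not at $p$. Consequently, a line contains at most $t+1$ points of $X$. We call a line \textbf{maximal} if it contains exactly $t+1$, and we write $k(X)$ for the number of maximal lines. The form $F_p$ vanishes on every maximal line that misses $p$. On a maximal line through $p$, its zeros are the other $t$ points of $X$, and they are simple.

\begin{lemma}
  \label{lem:lines}
  Let $X$ be unisolvent.
  \begin{enumerate}[label=(\roman*)]
  \item Distinct maximal lines can meet only at points of $X$.
  \item The maximal lines through a point of $X$ have linearly independent directions.
  \item One has $k(X)\leq\binom{n}{N-1}$, with equality if and only if $X$ is a star configuration.
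  \end{enumerate}
\end{lemma}

The equality case in (iii) can also be deduced from the structure theorem for joints of Chao and Yu \cite{CY}. Unisolvence allows a direct argument.

\begin{proof}
  (i) Suppose that $\Lambda$ and $\Lambda'$ meet at a point $y\notin X$, and let $p\in\Lambda\cap X$. Then $F_p$ vanishes on $\Lambda'$, so it has the additional zero $y$ on $\Lambda$. This is impossible.

  (ii) Let $\Lambda_1,\dots,\Lambda_r$ be the maximal lines through $p$, and choose $p_i\in\Lambda_i\cap X$ with $p_i\neq p$. The derivative of $F_{p_i}$ at $p$ along $\Lambda_j$ is nonzero if and only if $i=j$.

  (iii) By (ii), we have $(t+1)k(X)\leq Ns=(t+1)\binom{n}{N-1}$. For a star configuration equality holds, since any $N-1$ of the hyperplanes meet in a maximal line. Conversely, assume equality. Then every point of $X$ lies on $N$ maximal lines.

  For a maximal line $\Lambda$ and $p\in\Lambda\cap X$, let $L_{p,\Lambda}$ be an equation of the hyperplane spanned by the other $N-1$ maximal lines through $p$. This hyperplane meets $\Lambda$ only at $p$. The form $G_\Lambda=F_pL_{p,\Lambda}\in (I_X)_{t+1}$ vanishes on all maximal lines except $\Lambda$. Choosing one $p$ for each $\Lambda$, we obtain $\binom{n}{N-1}=\dim (I_X)_{t+1}$ independent forms, hence a basis of $(I_X)_{t+1}$. It follows that, up to a scalar, $G_\Lambda$ is the only element of $(I_X)_{t+1}$ vanishing on all the other maximal lines. So it does not depend on $p$. The $t+1$ forms $L_{p,\Lambda}$ are pairwise non-proportional, and therefore, up to scalars,
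  \begin{equation}
    \label{eq:factor}
    G_\Lambda=\prod_{p\in\Lambda\cap X}L_{p,\Lambda},\qquad
    F_p=\prod_{p'\in\Lambda\cap X,\ p'\neq p}L_{p',\Lambda}.
  \end{equation}
  Let $\cH_p$ be the set of $n$ hyperplanes given by the $N$ forms $L_{p,\Lambda}$ and the $t$ factors of $F_p$. Exactly $N$ of them pass through $p$, and these meet only at $p$.

  We claim that $\cH_p=\cH_{p'}$ if $p\neq p'$ are points of $X$ on a maximal line $\Lambda$. By \eqref{eq:factor}, both sets contain the factors of $G_\Lambda$. The other members of $\cH_p$ have equations $L=L_{p,\Lambda_1}$ with $\Lambda_1\neq\Lambda$. It suffices to show that such an $L$ vanishes on all but one of the maximal lines through $p'$.

  Let $\Lambda'$ be a maximal line through $p'$ on which $L$ does not vanish. Then $\Lambda'\neq\Lambda$, so $p\notin\Lambda'$ and $F_p$ vanishes on $\Lambda'$. Since $F_p$ is nonsingular at $p'$, the form $G_{\Lambda_1}=F_pL$ is nonsingular at a general point of $\Lambda'$. On the other hand, $G_{\Lambda_1}$ is singular at each point of $X\setminus\Lambda_1$, because it vanishes on $N$ independent lines through that point. Its partial derivatives have degree $t$, so one of the $t+1$ points of $\Lambda'\cap X$ must lie on $\Lambda_1$. Thus $\Lambda'$ lies in the plane spanned by $\Lambda$ and $\Lambda_1$. By (ii), there is at most one such $\Lambda'$. This proves the claim.

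  Fix $p_0\in X$ and put $\cH=\cH_{p_0}$. Call an $N$-subset $C\subset\cH$ good if it is the set of members of $\cH$ through some $p\in X$ with $\cH_p=\cH$. Let $C$ be good, let $h\in C$, and let $h'\in\cH\setminus C$. Then $h$ has equation $L_{p,\Lambda}$ for some $\Lambda$. By \eqref{eq:factor}, $h'$ has equation $L_{p',\Lambda}$ for some $p'\in\Lambda\cap X$. The members of $C\setminus\{h\}$ contain $\Lambda$, so the claim shows that $(C\setminus\{h\})\cup\{h'\}$ is good. Hence all $N$-subsets are good. This means that any $N$ members of $\cH$ meet in a single point, which belongs to $X$ and lies on no other member. Since $|X|=\binom nN$, the set $X$ is a star configuration.
\end{proof}

We now show that, near the regularity, $\HF_{mX}$ depends only on $k(X)$. For an integer $b\geq 0$, set
$$\gamma(b)=\sum_{i\geq 0}\binom{i+N-2}{N-2}\max\{b-ti-1,\,0\}.$$
Then $\gamma(b)>0$ if and only if $b\geq 2$, and $\gamma(b)/b^N\to 1/(t^{N-1}N!)$ as $b\to\infty$. Let $\cU\subset(\PP^N)^s$ be the open set of ordered unisolvent sets.

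\begin{proposition}
  \label{prop:top}
  There is an integer $a=a(N,t)\geq 2$ such that, for every unisolvent $X$, every $b\geq 0$ and every $m\geq a(b+1)$,
  $$\HF_{mX}\big((t+1)m-b\big)=s\binom{m+N-1}{N}-k(X)\,\gamma(b).$$
\end{proposition}

\begin{proof}
  Let $M=(t+1)H-E$ on $Y$. We must prove that $h^1(Y,mM-bH)=k(X)\gamma(b)$. The ideal $I_X$ is $(t+1)$-regular, so $M$ is base point free.

  Let $\Gamma\subset Y$ be an irreducible curve with $M\cdot\Gamma=0$. As $M$ is ample on $E$, the curve $\Gamma$ is the strict transform of a curve of some degree $e$ in $\PP^N$, whose multiplicities satisfy $\sum_{p\in X}\mu_p=(t+1)e$. Choose $p$ with $\mu_p>0$. Intersecting with $F_p$ gives $\sum_{p'\neq p}\mu_{p'}\leq te$, so $\mu_p\geq e$. Hence the curve is a line, and this line is maximal.

  The strict transforms of the maximal lines are disjoint by Lemma \ref{lem:lines}, and each has normal bundle $\cO(-t)^{\oplus(N-1)}$. Let $Y'\to Y$ be the blow-up along them, let $Z$ be the exceptional divisor, and let $K$ be the canonical class of $Y'$. Each of the $k(X)$ components of $Z$ is isomorphic to $\PP^1\times\PP^{N-2}$. On such a component, the classes $M$, $H$, $-Z$ and $-K-Z$ restrict to
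  $$\cO,\qquad \cO(1,0),\qquad \cO(t,1),\qquad \cO(2,N-1),$$
  respectively. (If $N=2$, then $Y'=Y$, the divisor $Z$ is the sum of the strict transforms, and the second entries are to be ignored.)

  Consider the morphism defined by $M$ on $Y'$. Every positive-dimensional component of a fiber lies in $Z$. The classes $-H-2Z$ and $-K-Z$ are ample on $Z$, so they are relatively ample. By \cite[Theorem 1.7.8 and Proposition 1.7.10]{La}, the classes
  \begin{equation}
    \label{eq:ample}
    aM-H-2Z\qquad\text{and}\qquad aM-K-Z
  \end{equation}
  are ample for all large $a$.

  The integer $a$ can be chosen independently of $X$. To see this, partition $\cU$ into finitely many locally closed subsets according to which $(t+1)$-subsets are collinear. Over each of them, the varieties $Y'$ form a smooth projective family. The locus where both classes in \eqref{eq:ample} are ample is open by \cite[Theorem 1.2.17]{La}, and it grows with $a$ because $M$ is nef. These loci cover the stratum, so one of them is the whole stratum.

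  Now let $D=mM-bH$ with $m\geq a(b+1)$. The class
  $$D-(2b+1)Z-K=\big(m-a(b+1)\big)M+b\,(aM-H-2Z)+(aM-K-Z)$$
  is ample. Kodaira vanishing yields
  $$H^1(Y,D)\cong H^1(Y',D)\cong H^1\big(\cO_{(2b+1)Z}(D)\big).$$
  Filter the last sheaf by the powers of the ideal of $Z$. For $0\leq i\leq 2b$, the $i$-th quotient is $\cO(ti-b,i)$ on each component of $Z$. The quotients with $ti\geq b$ have no higher cohomology, and together they form a subsheaf. Dividing by this subsheaf does not change $H^1$. The remaining quotients have cohomology only in degree one, of dimension $(b-ti-1)\binom{i+N-2}{N-2}$ on each component. Adding these dimensions gives $k(X)\gamma(b)$.
\end{proof}

\section{Gaps between star configurations and other unisolvent sets}
\label{sec:gaps}

Let $X$ be unisolvent but not a star configuration. By Lemma \ref{lem:lines} and Proposition \ref{prop:top},
\begin{equation}
  \label{eq:topgap}
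  f_*(d,m)-f_X(d,m)\geq\gamma(b)\qquad\text{if } d=(t+1)m-b,\ b\geq 0,\ m\geq a(b+1).
\end{equation}
In this section we carry this gap to smaller values of $d/m$. Put
$$\tau_1=t+1-\frac{1}{3a},$$
and note that $n/N<\tau_1<t+1$. We use the normalized matching property of a product of finite chains \cite[Chapter 4]{An}: if $T$ is an upward closed subset of such a product $\Pi$, then $|T_d|/|\Pi_d|$ is non-decreasing in $d$, as long as $\Pi_d\neq\emptyset$.

\begin{proposition}
  \label{prop:middle}
  For every $\eta>0$ there is an $\varepsilon=\varepsilon(N,t,\eta)>0$ such that
  $$V_X(\tau,1)\leq V_*(\tau,1)-\varepsilon\qquad\text{for } \frac nN+\eta\leq\tau\leq\tau_1,$$
  whenever $X$ is unisolvent and not a star configuration.
\end{proposition}

\begin{proof}
  The substitution $\delta=t\tau/(\tau-1)$ is a decreasing bijection from $[n/N,t+1]$ onto $[t+1,n]$, and $\varphi_X(\delta)=(\delta-t)^NV_X(\tau,1)$. Let $\delta_1$ correspond to $\tau_1$. Taking $m=3ab$ in \eqref{eq:topgap} and letting $b\to\infty$, we find a constant $c_1=c_1(N,t)>0$ with
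  $$\varphi_*(\delta_1)-\varphi_X(\delta_1)\geq c_1 .$$

  Let $q$ be a large prime, let $Q$ be as in Proposition \ref{prop:frobenius}, and put $T=P(q)\setminus Q$. The set $P(q)$ is the union of the $\rho$ boxes
  \begin{equation}
    \label{eq:boxes}
    \Pi(v)=\{u\in\ZZ_{\geq0}^{N+1}: u_i<q(v_i+1)\text{ for all } i\},\qquad v\in\ZZ_{\geq0}^{N+1},\ |v|=t-1 .
  \end{equation}
  Put $d_1=\lfloor\delta_1q\rfloor$. One of these boxes, say $\Pi=\Pi(v)$, contains at least $|T_{d_1}|/\rho$ elements of $T_{d_1}$. Moreover, $|\Pi_{d_1}|\leq (tq)^N$, and $T\cap\Pi$ is upward closed in $\Pi$. Normalized matching gives
  $$|T_d|\geq\frac{|T_{d_1}|}{\rho\,(tq)^N}\,|\Pi_d|\qquad\text{for all } d\geq d_1 .$$
  The box $\Pi$ contains the cube $qv+\{0,\dots,q-1\}^{N+1}$. Take $d=\lfloor\delta q\rfloor$, divide by $q^N$ and let $q\to\infty$. By \eqref{eq:phi},
  $$\varphi_*(\delta)-\varphi_X(\delta)\geq\frac{c_1}{\rho\,t^N}\,\beta(\delta-t+1)\qquad\text{for all }\delta\geq\delta_1 .$$
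  The right-hand side does not depend on $X$, and it is continuous and positive on $[\delta_1,n)$. The range of $\tau$ in the statement corresponds to a compact subset of this interval.
\end{proof}

Both volumes vanish at $\tau=n/N$, so this end needs a separate argument. Let $\widehat\alpha(X)=\inf_m\alpha(I_X^{(m)})/m$ be the Waldschmidt constant. We rely on two known results.
\begin{enumerate}[label=(\alph*)]
\item\label{it:nak} Let $\Delta$ be a pseudo-effective divisor on a smooth complex projective variety. If $h^0(r\Delta+A)$ is bounded in $r\geq1$ for every ample divisor $A$, then $\Delta$ is numerically equivalent to an effective $\mathbb R$-divisor, namely its negative part $N_\sigma(\Delta)$ \cite[Chapter V, Theorem 1.11]{Na}.
\item\label{it:wal} For all $j\geq1$, one has $\widehat\alpha(X)\geq\alpha(I_X^{(j)})/(j+N-1)$. This is the bound of Waldschmidt and Skoda \cite[\S 7.5]{Wa}; it also follows from \cite[Theorem 1.2]{HS}.
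\end{enumerate}

\begin{proposition}
  \label{prop:bottom}
  There is an $\eta=\eta(N,t)>0$ such that $\widehat\alpha(X)\geq n/N+\eta$ whenever $X$ is unisolvent and not a star configuration.
\end{proposition}

\begin{proof}
  We first show that a unisolvent set $X$ with $\widehat\alpha(X)\leq n/N$ is a star configuration. For such a set, the class $\Delta=nH-NE$ is pseudo-effective. Given an ample divisor $A$ on $Y$, choose $j\geq1$ such that $jH-A$ is effective. By Corollary \ref{cor:volume} and \eqref{eq:bottom}, for all large $r$ we have
  $$h^0(r\Delta+A)\leq f_X(rn+j,rN)\leq V_*(rn+j+N,rN)=\frac{\rho}{N!}\Big(\frac{N(j+N)}{t}\Big)^N .$$
  By \ref{it:nak}, the class of $\Delta$ is a non-negative real combination of the classes of finitely many prime divisors. All these classes are integral, so the coefficients can be taken rational. Numerical and linear equivalence agree on $Y$. Hence there are an integer $r\geq1$ and a nonzero form $F\in (I_X^{(rN)})_{rn}$.

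  By Dirichlet's theorem, we can choose a prime $q\equiv 1\pmod r$ with $q\geq a(t+2)$ for which Propositions \ref{prop:frobenius} and \ref{prop:star} hold. Put $d=qn-N-1$. Then $d-qt+1=N(q-1)$ and
  $$F^{(q-1)/r}\,R_{t-1}\subseteq \big(I_X^{(N(q-1))}\big)_d ,$$
  so $|Q_d|\geq\rho$. But $P(q)_d$ consists exactly of the largest elements of the $\rho$ boxes \eqref{eq:boxes}. Since $Q$ is an order ideal, we conclude that $Q=P(q)$. In particular,
  $$f_X\big(q(t+1),q+1\big)=f_*\big(q(t+1),q+1\big).$$
  If $X$ were not a star configuration, this would contradict \eqref{eq:topgap} with $m=q+1$ and $b=t+1$.

  It remains to make the gap uniform. By semicontinuity, the sets
  $$\cU_j=\{X\in\cU: N\alpha(I_X^{(j)})>n(j+N-1)\}$$
  are open. If $X$ is not a star configuration, then $\widehat\alpha(X)>n/N$. As $\alpha(I_X^{(j)})\geq j\,\widehat\alpha(X)$, we get $X\in\cU_j$ for large $j$. Every subset of the Noetherian space $\cU$ is quasi-compact, so finitely many $\cU_j$ cover all such $X$. On $\cU_j$, statement \ref{it:wal} gives
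  $$\widehat\alpha(X)\geq \frac nN+\frac{1}{N(j+N-1)}.$$
  We take $\eta$ to be the least of these finitely many increments.
\end{proof}

\section{Extremal Hilbert functions}
\label{sec:extremal}

We can now combine the three ranges of degrees.

\begin{theorem}
  \label{thm:main}
  There is an integer $m_0=m_0(N,t)\geq N^2$ such that the following holds for all $m\geq m_0$ and all finite sets $X\subset\PP^N$ with $(I_X)_t=0$.
  \begin{enumerate}
  \item For all $d$, one has $\HF_{mX}(d)\geq\HF_{mX_*}(d)$.
  \item If $X$ is unisolvent and not a star configuration, then the inequality is strict precisely when
    $$m+t\lceil m/N\rceil\leq d\leq (t+1)m-2 .$$
  \item One has $\HF_{mX}=\HF_{mX_*}$ if and only if $X$ is a star configuration.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Passing to a subset of $X$ can only increase $f_X$. So for (1) and (2) we may assume that $X$ is unisolvent and not a star configuration. Let $a$, $\eta$ and $\varepsilon$ be given by Propositions \ref{prop:top}, \ref{prop:bottom} and \ref{prop:middle}. Assume $m\geq 6aN$, and put $\tau=d/m$.

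  Suppose first that $\tau\geq t+1-1/(2a)$. If $b=(t+1)m-d$ is non-negative, then $a(b+1)\leq m/2+a\leq m$. Proposition \ref{prop:top} gives
  $$f_*(d,m)-f_X(d,m)=\Big(\binom{n}{N-1}-k(X)\Big)\gamma(b).$$
  By Lemma \ref{lem:lines}, this is positive for $b\geq2$ and zero for $b\leq 1$. At $b=0$, both Hilbert functions have reached the common degree of the two schemes. Hence they also agree for $b<0$.

  Suppose next that $\tau<n/N+\eta$. Then $f_X(d,m)=0$ by Proposition \ref{prop:bottom}. By \eqref{eq:alpha}, we have $f_*(d,m)>0$ exactly when $d\geq m+t\lceil m/N\rceil$.

  In the remaining case, $\tau+N/m$ lies in $[n/N+\eta,\tau_1]$. Lemma \ref{lem:shift} and Proposition \ref{prop:middle} give
  $$\frac{f_X(d,m)}{m^N}\leq V_X\Big(\tau+\frac Nm,1\Big)\leq V_*\Big(\tau+\frac Nm,1\Big)-\varepsilon .$$
  By \eqref{eq:limit} and the continuity of $V_*$, the difference between $V_*(\tau+N/m,1)$ and $f_*(d,m)/m^N$ tends to zero as $m\to\infty$, uniformly for $0\leq\tau\leq t+1$. This difference does not involve $X$. Therefore $f_X(d,m)<f_*(d,m)$ as soon as $m$ exceeds a bound depending only on $N$ and $t$. This proves (1) and (2).

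  For (3), equality in large degrees gives $|X|=s$, so $X$ is unisolvent. We may enlarge $m_0$ so that $m_0\geq N^2\geq 4$. The range in (2) is then nonempty, and $X$ must be a star configuration. The converse was recalled in Section \ref{sec:introduction}.
\end{proof}

We turn to higher-dimensional subschemes. Let $r\geq N$, and take $n$ hyperplanes in $\PP^r$ such that any $N+1$ of their equations are linearly independent. We call the union $W_*$ of their $N$-fold intersections a \textbf{star configuration of codimension $N$}. By \cite[Theorem 3.6]{GHMN}, the ideal $I_{W_*}^{(m)}$ has the same graded Betti numbers as $I_{n,N}^{(m)}$.

\begin{theorem}
  \label{thm:acm}
  Let $W\subset\PP^r$ be a reduced arithmetically Cohen--Macaulay subscheme of codimension $N$ that lies on no hypersurface of degree $t$. If $m\geq m_0(N,t)$, then
  $$\dim (I_W^{(m)})_d\leq\dim (I_{W_*}^{(m)})_d\quad\text{for all } d.$$
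  Equality holds for all $d$ if and only if $W$ is a star configuration of codimension $N$.
\end{theorem}

\begin{proof}
  Choose a general flag $\PP^N\subset\PP^{N+1}\subset\dots\subset\PP^r$, and put $W_j=W\cap\PP^j$. Each $W_j$ is reduced by Bertini's theorem. Since $W$ is arithmetically Cohen--Macaulay, $I_{W_j}$ is the restriction of $I_W$. Thus $X=W_N$ is a finite set with $(I_X)_t=0$.

  Let $h_j(w)$ be the Hilbert series of the quotient by $I_{W_j}^{(m)}$. By the Zariski--Nagata theorem, this ideal consists of the forms of multiplicity at least $m$ at every point of $W_j$. So, for $j>N$, its restriction to $\PP^{j-1}$ is contained in $I_{W_{j-1}}^{(m)}$. The equation of $\PP^{j-1}$ is a nonzerodivisor modulo $I_{W_j}^{(m)}$. Hence $(1-w)h_j(w)\geq h_{j-1}(w)$ coefficientwise. Together with Theorem \ref{thm:main}, this gives
  $$h_r(w)\geq\frac{h_N(w)}{(1-w)^{r-N}}\geq\frac{\sum_d\HF_{mX_*}(d)\,w^d}{(1-w)^{r-N}} .$$
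  The last series is the Hilbert series of the quotient by $I_{W_*}^{(m)}$. This proves the inequality.

  Assume equality. Then $X$ is a star configuration, and $I_W^{(m)}$ restricts onto $I_X^{(m)}$. Let $d=m+t\lceil m/N\rceil$. By \cite[Proposition 4.1]{BDG}, the space $(I_X^{(m)})_d$ is spanned by monomials in the equations of the $n$ hyperplanes, in which every exponent is at least $m-(N-1)\lceil m/N\rceil$. This number is positive because $m\geq N^2$. Hence the base locus of $(I_X^{(m)})_d$ is the union of the $n$ hyperplanes.

  This locus is a general section of the base locus of $(I_W^{(m)})_d$. As $N\geq2$, Bertini's irreducibility theorem shows that the divisorial components of the latter are $n$ hyperplanes of $\PP^r$, restricting to those of $X$. Any $N+1$ of their equations are independent. By generality of the flag, a point of $X$ lies on one of these hyperplanes only if the component of $W$ through it does. So every component of $W$ is the intersection of $N$ of them. All such intersections occur, since they all occur for $X$.
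\end{proof}

\begin{remark}
  The Cohen--Macaulay hypothesis cannot be omitted. Two skew lines in $\PP^3$ lie on no plane, while for $N=2$ and $t=1$ the star configuration consists of three lines. The inequality therefore fails for large $d$.
\end{remark}

\section{Other considerations}
\label{sec:other}

\subsection*{Ordinary powers}
Among unisolvent sets, star configurations also have the largest gap between symbolic and ordinary powers.

\begin{corollary}
  Let $X$ be unisolvent and $m\geq m_0(N,t)$. Then
  $$\dim_\Bbbk I_X^{(m)}/I_X^m\leq\dim_\Bbbk I_{X_*}^{(m)}/I_{X_*}^m,$$
  with equality if and only if $X$ is a star configuration.
\end{corollary}

\begin{proof}
  For an ideal of points, $\operatorname{reg}(I^m)\leq m\operatorname{reg}(I)$ by \cite{Ch,GGP}. Hence $I_X^m$ agrees with its saturation $I_X^{(m)}$ in all degrees $d\geq (t+1)m$, and it is zero in lower degrees. The left-hand side is thus $\sum_{d<(t+1)m}f_X(d,m)$, and Theorem \ref{thm:main} applies.
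\end{proof}

\subsection*{Open questions}
For small $m$, our methods give only the bound of Corollary \ref{cor:volume}.

\begin{problem}
  Decide whether Theorem \ref{thm:main}(1) holds for every $m\geq1$. If it does not, find an explicit value of $m_0(N,t)$.
\end{problem}

By \eqref{eq:alpha}, a positive answer would give the inequality
$$\alpha(I_X^{(rN-N+1)})\geq r\,\alpha(I_X)+(r-1)(N-1)$$
for all $r\geq 1$, as conjectured by Harbourne and Huneke \cite[\S4.1]{HH}.

We have prescribed only the initial degree of $I_X$. The question of \cite{GMS} prescribes its whole Hilbert function.

\begin{problem}
  Fix the Hilbert function of a finite subset of $\PP^N$, and let $m$ be large. Is there a least function among the $\HF_{mX}$, as $X$ ranges over the sets with that Hilbert function? If so, is it attained by a subset of a star configuration indexed by a shifted family of $N$-sets?
\end{problem}

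\end{document}
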